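\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}

\title{Hierarchical Clustering via Sparsest Cut:\\ A Short Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charikar and Chatziafratis proved that recursively splitting a graph along
$\alpha$-approximate sparsest cuts gives an $8\alpha$-approximation for
Dasgupta's hierarchical clustering objective. Cohen-Addad, Kanade,
Mallmann-Trenn and Mathieu independently obtained $6.75\alpha$. We give a
shorter proof of the $O(\alpha)$ guarantee. It replaces the level-by-level
accounting of the first proof, and the balanced cuts and induction of the
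second, by a single count: the subtrees hanging off a path in a tree are
disjoint. The same count handles the generalized cost function. Averaging the
argument over its one parameter also improves the ratio to $6\alpha$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In Hierarchical Clustering (HC) we are given a graph $G=(V,E,w)$ on $n\ge2$
points, whose nonnegative edge weights measure similarity. A solution is a
rooted tree $T$ with leaf set $V$. The set of leaves below a node is called a
\emph{cluster}. For a pair $e$ of distinct points, let $d_T(e)$ be the size of
the smallest cluster that contains both. Dasgupta~\cite{Das16} proposed to
minimize
\begin{equation}\label{eq:cost}
\cost(T)=\sum_{e\in E} w_e\, d_T(e).
\end{equation}
He also considered, for a strictly increasing function $f$ with $f(0)=0$, the
generalized cost
\begin{equation}\label{eq:gencost}
\cost_f(T)=\sum_{e\in E} w_e\, f(d_T(e)).
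\end{equation}

The Recursive Sparsest Cut (RSC) heuristic builds a binary tree from the top.
Write $w(X,Y)$ for the total weight of the edges between disjoint sets $X$ and
$Y$. RSC splits each cluster $A$ with $|A|\ge2$ into two children $B,C$ whose
sparsity $w(B,C)/(|B||C|)$ is within a factor $\alpha$ of the minimum over all
bipartitions of $A$. Here $\alpha=\alpha_n$ bounds the ratio of the sparsest
cut subroutine on graphs with at most $n$ vertices. In polynomial time one can
achieve $\alpha_n=O(\sqrt{\log n})$~\cite{ARV09}.

\subsection{Related Work}

Dasgupta~\cite{Das16} showed that RSC is an $O(\alpha\log n)$-approximation
for~\eqref{eq:cost}, and Roy and Pokutta~\cite{RP16} obtained $O(\log n)$ by
rounding a linear program. We know of two proofs that RSC is an
$O(\alpha)$-approximation.

Charikar and Chatziafratis~\cite{CC17} prove the ratio $8\alpha$. They first
bound the cost of one split by the weight of certain edges cut by the optimal
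tree. To add up these bounds, they rewrite the optimum as a sum over $n$
levels, spread the cost of each split over a window of levels by monotonicity,
and show that the clusters using any one level are disjoint. For the
generalized cost they set up a second scheme with different windows. Their
method is still the one used in recent extensions~\cite{AT26,KPW26}.

Cohen-Addad, Kanade, Mallmann-Trenn and Mathieu~\cite{CKMM19} prove the ratio
$27\alpha/4$. They extract a balanced cut from the optimal tree and intersect
it with the cut of the algorithm, which gives four sets. Edges receive
different charges according to which two sets they join, and the total charge
of an edge is bounded by induction on the number of vertices.

Our proof borrows from both papers. The bound for one split
(Claim~\ref{cl:split}) is that of~\cite[Section~2.1]{CC17}, and we prove it
again in full. Comparing with the optimum one edge at a time is the viewpoint
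of~\cite{CKMM19}. The closest precursor of our count (Claim~\ref{cl:count}) is
a telescoping sum in~\cite[Section~2.2]{CC17}, used there within one window of
sizes for the generalized cost. Summing the smaller sides of successive sparse
cuts goes back to Leighton and Rao~\cite{LR99}.

\subsection{Our results and structure of the paper}

In Section~\ref{sec:analysis} we prove that RSC is an $8\alpha$-approximation
on every weighted graph, which is the main theorem of~\cite{CC17}.
Section~\ref{sec:general} derives their guarantee for~\eqref{eq:gencost} from
the same two claims. Section~\ref{sec:six}, which is not needed for either
result, lowers the ratio to $6\alpha$; the best earlier bound we know is
$27\alpha/4$. We close with two questions in Section~\ref{sec:conclusion}. No
outside result is used in the proofs. We do not revisit the hardness result or
the convex relaxations of~\cite{CC17}.

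The key point is that the charge to an edge can be read as a number of
vertices. An edge whose endpoints meet in an optimal cluster of size $d$ pays
only for splits of clusters that contain it and have size below $2d$. At each
of them it pays for at most the vertices that are split away from a fixed one
of its endpoints. A vertex is split away only once, so the edge pays for at
most $2d$ vertices. This replaces all the accounting in the earlier proofs: we
need no sum over levels, no balanced cut, no types of edges and no induction.

\section{Simpler Analysis for Recursive Sparsest Cut (RSC)}\label{sec:rsc}

Let $T$ be the output of RSC and let $T^*$ be any tree with leaf set $V$. Call
$d(e)=d_{T^*}(e)$ the \emph{length} of $e$. Throughout, $A$ ranges over the
clusters of $T$ with at least two points. If $A$ has children $B,C$, put
\[
c(A)=w(B,C),\qquad s(A)=\min(|B|,|C|),\qquad \sigma(A)=\frac{w(B,C)}{|B||C|}.
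\]
Thus $\cost(T)=\sum_A |A|\,c(A)$. All that we use about RSC is its defining
property,
\begin{equation}\label{eq:rsc}
\sigma(A)\,|S|\,|A\setminus S|\le \alpha\, w(S,A\setminus S)
\qquad\text{for every } S\subseteq A .
\end{equation}

\subsection{Analysis of RSC heuristic}\label{sec:analysis}

Let $H_A$ be the set of edges $e$ with both endpoints in $A$ and $|A|<2d(e)$.
These edges pay for splitting $A$.

\begin{claim}\label{cl:split}
$|A|\,c(A)\le 4\alpha\, s(A)\, w(H_A)$.
\end{claim}

\begin{proof}
Let $r=|A|$. The maximal clusters of $T^*$ of size at most $r/2$ partition
$V$, and so they cut $A$ into pieces. An edge between two pieces has length
greater than $r/2$, so it lies in $H_A$. Each piece $S$ has
$|A\setminus S|\ge r/2$. Summing~\eqref{eq:rsc} over the pieces therefore
gives $\sigma(A)\,r^2/2\le 2\alpha\,w(H_A)$. Finally,
$r\,c(A)=r\,\sigma(A)|B||C|\le \sigma(A)\,r^2 s(A)$.
\end{proof}

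\begin{claim}\label{cl:count}
For every vertex $u$ and real $m\ge0$,
$\displaystyle\sum_{A\ni u,\ |A|\le m} s(A)\le m$.
\end{claim}

\begin{proof}
For each $A$ in the sum, take its child that does not contain $u$; this child
has at least $s(A)$ points. These children hang off the path from $u$ to the
root, so they are disjoint, and they all lie in the largest $A$ in the sum.
\end{proof}

\begin{theorem}\label{thm:main}
On every weighted graph, $\cost(T)\le 8\alpha\cdot\cost(T^*)$. In particular,
RSC is an $O(\alpha_n)$-approximation for hierarchical clustering.
\end{theorem}

\begin{proof}
Apply Claim~\ref{cl:split} to each cluster, and then Claim~\ref{cl:count} to
one endpoint of each edge $e$, with $m=2d(e)$:
\[
\cost(T)\le 4\alpha\sum_{e\in E} w_e\sum_{A:\ e\in H_A}s(A)
\le 4\alpha\sum_{e\in E} w_e\cdot 2d(e)=8\alpha\cdot\cost(T^*). \qedhere
\]
\end{proof}

\subsection{Generalized Cost Function and RSC}\label{sec:general}

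The guarantee of~\cite{CC17} for~\eqref{eq:gencost} is stated in terms of
\[
c_f=\max_{2\le m\le n}\ \frac{f(m)}{f(\lfloor m/2\rfloor)-f(\lfloor m/4\rfloor)} .
\]
(We leave out $m=1$, where the denominator vanishes.) No new charging scheme
is needed to recover it.

\begin{theorem}\label{thm:general}
On every weighted graph, $\cost_f(T)\le 8\alpha\,c_f\cdot\cost_f(T^*)$.
\end{theorem}

\begin{proof}
Multiplying Claim~\ref{cl:split} by $f(|A|)/|A|$ and summing gives
\[
\cost_f(T)\le 4\alpha\sum_{e\in E}w_e\sum_{A:\ e\in H_A}s(A)\,\frac{f(|A|)}{|A|}.
\]
Fix $e$, and let $m_0=\min(n,2d(e))$ and $m_{j+1}=\lfloor m_j/2\rfloor$. Every
$A$ in the inner sum satisfies $m_{j+1}<|A|\le m_j$ for some $j$ with
$m_j\ge2$, and then $f(|A|)/|A|\le 2f(m_j)/m_j$. By Claim~\ref{cl:count}, the
clusters with a given $j$ contribute at most
\[
2f(m_j)\le 2c_f\bigl(f(m_{j+1})-f(m_{j+2})\bigr).
\]
These bounds telescope to at most $2c_f f(m_1)\le 2c_f f(d(e))$.
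\end{proof}

\section{A $6\alpha$ Approximation Guarantee}\label{sec:six}

We now replace the number $2$ in the definition of $H_A$ by a parameter
$\theta\in[1,2]$ and average over it. Refining a tree does not increase its
cost, so we may assume that $T^*$ is binary.

Fix $A$ and let $r=|A|$. Let $N_\theta(A)$ be the number of unordered pairs
$e$ of distinct points of $A$ with $r<\theta d(e)$, and let $H_A^\theta$ be
the set of those pairs that are edges. The maximal clusters of $T^*$ of size
at most $r/\theta$ cut $A$ into pieces, and $N_\theta(A)$ counts exactly the
pairs whose points lie in different pieces. Summing~\eqref{eq:rsc} over the
pieces and dividing by two gives
\begin{equation}\label{eq:theta}
\sigma(A)\,N_\theta(A)\le\alpha\,w(H_A^\theta).
\end{equation}
Claim~\ref{cl:split} amounts to the bound $N_2(A)\ge r^2/4$. The same bound
holds on average over $\theta$.

\begin{claim}\label{cl:average}
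$\displaystyle\int_1^2 N_\theta(A)\,d\theta\ge r^2/4$.
\end{claim}

\begin{proof}
Walk down $T^*$ from the root, always entering a child that holds the most
points of $A$. Stop at the first cluster that holds at most $r/2$ of them. Let
$r=x_0\ge x_1\ge\dots\ge x_k$ be the numbers of points of $A$ in the clusters
visited.

Step $i$, for $0\le i<k$, separates $x_{i+1}(x_i-x_{i+1})$ pairs of points of
$A$, and different steps separate different pairs. Each pair separated at step
$i$ has length at least $x_i$, where $r/2<x_i\le r$. It is therefore counted
for all $\theta\in(r/x_i,2]$, and so
\[
\int_1^2 N_\theta(A)\,d\theta\ \ge\
\sum_{i=0}^{k-1}(x_i-x_{i+1})\,x_{i+1}\Bigl(2-\frac r{x_i}\Bigr).
\]
Since $x_{k-1}/2\le x_k\le r/2$, raising $x_k$ to $r/2$ does not increase the
last term. Hence the inequality remains true with $x_k=r/2$, and we make this
replacement. For $0<y\le x\le r$ we have
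\[
y\Bigl(2-\frac rx\Bigr)-(x+y-r)=(x-y)\Bigl(\frac rx-1\Bigr)\ge0 .
\]
The sum is thus at least
\[
\sum_{i=0}^{k-1}(x_i-x_{i+1})(x_i+x_{i+1}-r)
=(x_0^2-x_k^2)-r(x_0-x_k)=\frac{r^2}{4}. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:six}
On every weighted graph, $\cost(T)\le 6\alpha\cdot\cost(T^*)$.
\end{theorem}

\begin{proof}
By Claim~\ref{cl:average} and~\eqref{eq:theta},
\[
|A|\,c(A)\le\sigma(A)\,|A|^2s(A)\le 4\alpha\,s(A)\int_1^2 w(H_A^\theta)\,d\theta .
\]
Sum over $A$ and apply Claim~\ref{cl:count} with $m=\theta d(e)$:
\[
\cost(T)\le 4\alpha\int_1^2\sum_{e\in E}w_e\cdot\theta\, d(e)\;d\theta
=6\alpha\cdot\cost(T^*). \qedhere
\]
\end{proof}

\section{Conclusion and Further Research}\label{sec:conclusion}

The $O(\alpha)$ guarantee for RSC follows from one averaging of cuts and one
count of vertices. The count also gives the guarantee for generalized costs
and, with a more careful averaging, the ratio $6\alpha$.

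We do not claim that $6$ is optimal. What is the exact worst-case ratio of
RSC? H{\o}gemo~\cite{Hog24} raises this question for edge-weighted trees. It
would also be interesting to know how much of the factor $c_f$ in
Theorem~\ref{thm:general} is needed when $f$ grows slowly, for instance when
$f(x)=\ln(1+x)$.

\end{document}
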